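\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\git}{/\!\!/}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\oY}{\overline{Y}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Hilb}{Hilb}

\begin{document}

\title[Hecke cycles and invariants]{The moduli space of Hecke cycles and the invariants of $SO(3)$}
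\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Choe, Choy and Kiem proved that Kirwan's desingularization of the
moduli space of semistable rank $2$ bundles with trivial determinant,
on a curve of genus $g\ge 3$, maps to the Narasimhan--Ramanan moduli
space of Hecke cycles. We give a short proof by writing down the
equation of the Hecke cycles in charts of Kirwan's desingularization.
The same equation shows that the morphism is the blow-up of the locus
of double lines, and so recovers their solution of the conjecture of
Kiem and Li.
\end{abstract}
\maketitle

\section{Introduction}

Fix a smooth complex projective curve $X$ of genus $g\ge 3$, and write
$M_0$ for the moduli space of semistable rank $2$ bundles on $X$ with
trivial determinant. Its smooth locus is the set $M_0^s$ of stable
bundles. We are concerned with the following resolutions of $M_0$:
\begin{enumerate}
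\item the variety $\bS$ of Seshadri \cite{Se};
\item the moduli space $\bN$ of Hecke cycles of Narasimhan and Ramanan
\cite{NR};
\item the variety $\bK$ obtained by Kirwan's blow-ups \cite{K1,K2}.
\end{enumerate}

Kiem and Li \cite{KL} found two blow-downs $\bK\to\bK_\sigma\to\bS$
and conjectured that $\bK_\sigma\cong\bN$. The main theorem of Choe,
Choy and Kiem \cite[Theorem 4.1]{CCK} says that the identity of
$M_0^s$ extends to a morphism
$$\rho:\bK\longrightarrow\bN,$$
and they deduce the conjecture from it. They work stratum by stratum:
they modify a family of bundles along exceptional divisors until all
its members are stable, and compute transition matrices in order to
recognize the limit cycles described in \cite{NR}. Later Kiem
\cite{Ki} obtained analogous results for stable maps and conics in the
moduli space of bundles with a fixed odd determinant.

Here we give another proof of the theorem of \cite{CCK} (Theorem
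\ref{main}), and then of the conjecture (Corollary \ref{conj}). The
starting point is that the Hecke correspondence $P$ is a \emph{closed
subscheme} of $M_0\times M_X$, singular points of $M_0$ included, where
$M_X$ is the moduli space in which the Hecke cycles lie. So it is
enough to prove that the proper transform of $P\to M_0$ over $\bK$ is
flat. This statement does not mention $M_X$, and it is \'etale local on
$M_0$. Luna's theorem turns it into a statement about $g$ vectors in
$\cc^3$ up to rotation. For these, Kirwan's blow-ups amount to
Gram--Schmidt orthogonalization, and the proper transform is the family
of plane conics
\begin{equation}\label{intro}
z_0^2+\mu\bigl((z_2-az_1)^2+\lambda z_1^2\bigr)=0,
\end{equation}
where $a,\lambda,\mu$ are three of the coordinates on a chart. The
family is flat because the equation is monic in $z_0$.

Thus no family of bundles has to be made stable, and nothing has to be
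known in advance about limit cycles. Apart from the constructions of
the spaces, Theorem \ref{main} rests on Luna's theorem, the first
fundamental theorem for $SO(3)$, and the global generation of the theta
bundle on $M_0$. The smoothness of $\bN$, proved in \cite{NR}, is used
only for the conjecture.

Several ingredients come from earlier work. Luna's slices are used for
$M_0$ in \cite{K2,KL,CCK}. It is well known that the fibers of
$P\to M_X$ are lines in $M_0$ (see \cite{OPP}), and Lemma \ref{proj} is
a form of the description of $P$ by parabolic bundles \cite{MS}. Our
local model is essentially Van den Bergh's Brauer--Severi scheme of
generic $2\times 2$ matrices \cite{VdB}. The relations \eqref{rel}
below describe a degeneration of $sl(2)$, in the spirit of Seshadri's
degenerations of the matrix algebra \cite{Se}. Equation \eqref{intro}
is the usual normal form for complete conics, whose role in Kirwan's
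blow-ups is known from \cite{OG,KL}.

Sections \ref{hecke} and \ref{kirwan} introduce $\bN$ and $\bK$.
Section \ref{local} reduces the theorem to the local model, which is
computed in section \ref{conics}. Section \ref{down} identifies $\rho$
as a blow-up.

\section{Moduli space of Hecke cycles}\label{hecke}

Let $M_X$ be the moduli space of stable rank $2$ bundles $F$ such that
$\det F\cong\cO_X(-x)$ for some, necessarily unique, $x\in X$. It is an
irreducible projective variety over $X$ and has a universal bundle. The
\emph{Hecke correspondence} is the $\pp^1$-bundle $P\to M_X$ of lines
in $F(x)|_x$. Equivalently, $P$ parameterizes the exact sequences
\begin{equation}\label{seq}
0\to F\to E\to\cc_x\to 0
\end{equation}
with $F\in M_X$ and $E$ a bundle with trivial determinant. Such an $E$
is semistable, because a line subbundle of positive degree would meet
$F$ in a line bundle of degree $\ge0$. Hence there is a morphism
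$P\to M_0$.

We need two standard facts about the theta bundle $\Theta$ on $M_0$.
Fix $\xi\in \mathrm{Pic}^{g-1}(X)$. If $T\to M_0$ is given by a family
$\cE$ on $T\times X$, the pull-back of $\Theta$ is
$\det Rp_{T*}(\cE\otimes p_X^*\xi)^{-1}$ (\cite{DN}). Moreover,
$\Theta$ is globally generated (\cite{Ra}; see also \cite{Be}).

\begin{lemma}\label{embed}
The morphism $P\to M_0\times M_X$ is a closed immersion.
\end{lemma}
\begin{proof}
This is a proper morphism of schemes over $M_X$, so it suffices to show
that the fiber $\pp^1$ over each $F\in M_X$ embeds in $M_0$. The family
on this fiber is an extension
$$0\to p_X^*F\to\cE\to\cO_{\pp^1}(-1)\boxtimes\cc_x\to0,$$
so $\Theta$ pulls back to $\cO_{\pp^1}(1)$. A base point free subsystem
of $|\cO_{\pp^1}(1)|$ is complete. Therefore the composition
$\pp^1\to M_0\to|\Theta|^*$ is a linear embedding.
\end{proof}

If $E$ is stable, so is the kernel of every surjection $E\to\cc_x$.
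Thus $P$ is smooth over $M_0^s$, with fiber the ruled surface
$\pp E^*$ over $E$. The image of this fiber in $M_X$ is the \emph{good
Hecke cycle} of $E$. The resulting morphism
$\Phi:M_0^s\to\Hilb(M_X)$ is an open immersion
\cite[Theorem 5.13]{NR}, and $\bN$ is the closure of its image.

\section{Kirwan's desingularization}\label{kirwan}

Fix a line bundle $A$ on $X$ of large degree. Let $\fR$ be the smooth
variety parameterizing semistable rank $2$ bundles $E$ with trivial
determinant together with a basis of $H^0(E\otimes A)\cong\cc^p$. The
group $GL(p)$ acts on $\fR$ and on the universal bundle $\cE$ over
$\fR\times X$. The actions on $\fR$ and on the bundle $\End_0\cE$ of
traceless endomorphisms factor through $G=PGL(p)$, and $M_0=\fR\git G$.
The closed orbits are those of polystable bundles $E$. Such an orbit
has stabilizer $\Aut(E)/\cc^*$ and normal space $H^1(\End_0E)$.

The variety $\bK$ is obtained from $\fR$ in three steps
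(\cite{K1,K2}, \cite[\S3]{KL}).
\begin{enumerate}
\item[(K1)] Blow up the locus of points with stabilizer isomorphic to
$PGL(2)$, and remove the unstable points.
\item[(K2)] Blow up the locus of points whose stabilizer contains a
copy of $\cc^*$, and remove the unstable points.
\item[(K3)] Take the quotient, denoted $M_2$, and blow up its singular
locus.
\end{enumerate}
In (K1) and (K2), the unstable locus is the proper transform of the set
of points whose orbit closure meets the center (\cite[\S7]{K1},
\cite{Re}). It follows that the three steps commute with \'etale base
change on the quotient, and that they give the same result for an
$H$-variety $W$ as for the induced variety $G\times_HW$.

Nothing changes over $M_0^s$, which is therefore a dense open subset of
$\bK$. The following is Theorem 4.1 of \cite{CCK}.

\begin{theorem}\label{main}
The morphism $\Phi:M_0^s\to\bN$ extends to a morphism
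$\rho:\bK\to\bN$.
\end{theorem}

The proof occupies the next two sections. Given a morphism $V\to B$ and
a dominant morphism $T\to B$ from an irreducible variety, we call the
reduced closure of the generic fiber of $T\times_BV\to T$ the
\emph{proper transform of $V$ over $T$}. Its formation commutes with
\'etale base change on $T$. By Lemma \ref{embed}, the proper transform
of $P\to M_0$ over $T$ is a closed subscheme of $T\times M_X$. Over the
preimage of $M_0^s$ it is the family of good Hecke cycles. If it is
flat over $T$, it therefore defines a morphism $T\to\bN$ extending the
one given by $\Phi$. We shall prove flatness for $T=\bK$.

\section{Local model}\label{local}

We first express $P$ by invariants. Let $\widehat\cC\subset\End_0\cE$
be the bundle of nilpotent cones over $\fR\times X$, and let $\cC$ be
its projectivization. The $G$-invariant functions on $\widehat\cC$,
graded by their degree along the cones, form a sheaf of graded algebras
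$\cA$ on $M_0\times X$.

\begin{lemma}\label{proj}
$P\cong\Proj\cA$ over $M_0\times X$.
\end{lemma}
\begin{proof}
A nonzero nilpotent $n\in\End(E_x)$, taken up to scalar, is the same as
the line $\ker n=\operatorname{im}n$. It gives a sequence \eqref{seq}
with $F=\ker(E\to E_x/\ker n)$. Let $\cC^\circ\subset\cC$ be the open
set where $F$ is stable. Forgetting the basis of $H^0(E\otimes A)$
makes $\cC^\circ$ a principal $G$-bundle over $P$. On the other hand,
$\Proj\cA$ is the good quotient of the open set $\cC^{ss}$ where some
local section of $\cA$ of positive degree is nonzero. This set is not
empty: if $E$ is stable and $n\ne0$, the orbit of $(E,n)$ in
$\widehat\cC$ is closed and misses the zero section.

We claim that $\cC^{ss}\subset\cC^\circ$. If $F$ is not stable, it
contains a line bundle $L$ of degree $\ge0$. Since $E$ is semistable,
$L$ is a subbundle of $E$ of degree $0$, and $L_x=\ker n$. So $E$ is an
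extension of $L^{-1}$ by $L$, with some class $e$, and $n$ is a map
$L_x^{-1}\to L_x$. Consider the family of extensions $E_s$ with classes
$se$, $s\in\cc$. For $s\neq0$, pushing out along $s:L\to L$ gives
$(E,n)\cong(E_s,sn)$. Letting $s\to0$, we see that every invariant of
positive degree vanishes at $(E,n)$. This proves the claim.

Hence $\Proj\cA=\cC^{ss}/G$ is a nonempty open subset of $P$. It is
proper over $M_0\times X$ and $P$ is irreducible, so it is all of $P$.
\end{proof}

Identify $sl(2)$ with $\cc^3=\langle e_1,e_2,e_3\rangle$ so that the
bracket is the cross product. Then $PGL(2)=SO(3)$, and the nilpotent
cone is $\widehat C=\{n\mid n\cdot n=0\}$, where the dot is the
standard bilinear form. Put
$$Y=sl(2)^g,\qquad \oY=Y\git SO(3),\qquad
P_Y=\Proj\cc[Y\times\widehat C]^{SO(3)},$$
the grading being by degree in $n$. Let $K_Y\to\oY$ be the result of
applying (K1)--(K3) to $Y$. This one model serves for all singular
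points of $M_0$. Below, a subscript $S$ denotes base change to $S$ from
$M_0$ or from $\oY$.

\begin{proposition}\label{luna}
For each $m\in M_0-M_0^s$ there are an irreducible variety $S$ and
\'etale morphisms $M_0\leftarrow S\to\oY$, with $m$ in the image of the
first, such that
\begin{enumerate}
\item $\bK_S\cong(K_Y)_S$ over $S$;
\item $P_S$ and $(P_Y)_S\times X$ are isomorphic Zariski locally over
$S\times X$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $w\in\fR$ be a point of the closed orbit over $m$, let
$E=L\oplus L^{-1}$ be its bundle, and let $H$ be its stabilizer. If
$L^2\cong\cO_X$, then $H=SO(3)$ and the normal space is
$H^1(\cO_X)\otimes sl(2)\cong Y$; put $y=0$. Otherwise $H$ is the torus
$SO(2)$ fixing $e_1$, and the normal space is
$$H^1(\cO_X)\oplus H^1(L^2)\oplus H^1(L^{-2})\cong
\cc e_1\oplus sl(2)^{g-1};$$
put $y=(e_1,0,\dots,0)$. In both cases the orbit of $y$ in $Y$ is
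closed and has the same stabilizer and normal representation as that of
$w$, and the normal space is itself a slice in $Y$ near $y$. Apply
Luna's theorem \cite{Lu} at $w$ and at $y$. We obtain a smooth
irreducible affine $H$-invariant subvariety $W\subset\fR$ through $w$
such that $S=W\git H$ is \'etale over both $M_0$ and $\oY$, and
$$\fR_S\cong G\times_HW,\qquad Y_S\cong SO(3)\times_HW.$$
Both sides of (1) are now the result of applying (K1)--(K3) to $W$.

By Lemma \ref{proj}, the two sides of (2) are the Proj of the
$H$-invariant functions on $\widehat\cC|_{W\times X}$ and on
$W\times X\times\widehat C$. So it suffices to trivialize
$\cE|_{W\times X}$ equivariantly, locally over $S\times X$. Let $X'$ be
an affine neighborhood of a point $x\in X$. As $\Aut(E)$ is reductive,
the identity of the fiber $E_x$ at $(w,x)$ extends to an
$\Aut(E)$-equivariant map $E_x\otimes\cO\to\cE$ on $W\times X'$. The
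locus where this map is not invertible is closed, invariant, and
disjoint from the fixed point $(w,x)$. Its image in $S\times X'$ is
therefore closed and misses $(\bar w,x)$, where $\bar w$ is the image
of $w$. This proves (2) near $\{\bar w\}\times X$. Since $X$ is proper,
(2) holds everywhere after shrinking $S$.
\end{proof}

\begin{lemma}\label{transfer}
Let $T\to\oY$ be a birational morphism from a smooth irreducible
variety, and suppose that the proper transform $Z$ of $P_Y$ is flat
over $T$. Then the proper transform $\cZ$ of $P$ over $T_S$ is flat.
The isomorphism of Proposition \ref{luna}(2) at $(s,x)$ identifies the
fiber of $\cZ$ over $(\tau,s,x)\in T_S\times X$ with $Z_\tau$.
\end{lemma}
\begin{proof}
The variety $T_S$ is \'etale over $T$ and birational to $S$, hence
irreducible. By Proposition \ref{luna}(2), locally over $T_S\times X$
the scheme $\cZ$ is the pull-back of $Z$ by the smooth morphism
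$T_S\times X\to T$. So it has the stated fibers and is flat over
$T_S\times X$, hence over $T_S$.
\end{proof}

\section{Conics over the local model}\label{conics}

Write a point of $Y$ as $f=(f_1,\dots,f_g)$. The first fundamental
theorem \cite{We} says that the $SO(3)$-invariants of a list of vectors
in $\cc^3$ are generated by their dot products and triple products. By
reductivity, every invariant on $Y\times\widehat C$ extends to an
invariant on $Y\times\cc^3$. Hence $P_Y$ is a closed subscheme of
$\oY\times\pp^r$, where $\pp^r$ has homogeneous coordinates
\begin{equation}\label{coord}
z_i=f_i\cdot n\quad(1\le i\le g),\qquad
z_{ik}=[f_i,f_k]\cdot n\quad(1\le i<k\le g).
\end{equation}
If $f_1,f_2,[f_1,f_2]$ is a basis of $\cc^3$, the invariants determine
$f$ up to $SO(3)$. The fiber of $P_Y$ over the image of such an $f$ is
thus, as a set, the image of the conic $n\cdot n=0$ under
\eqref{coord}.

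\subsection{Charts}
The group $GL(g)$ acts on $Y$ by linear substitutions of the $f_i$, and
hence on $P_Y$ and $K_Y$. We cover $K_Y$ by charts up to this action.

\emph{Step} (K1). The center is the origin, and a point of the blow-up
is a pair $(f,[h])$ with $[h]\in\pp Y$ and $f=th$. It is unstable
exactly when all $h_i\cdot h_k$ vanish, since the square of a triple
product is a Gram determinant. After a substitution we may therefore
work in the saturated open set $h_1\cdot h_1\neq0$. By a rotation and a
rescaling of $h$ we arrange that $h_1=e_1$. So this open set is induced
from the affine space
$$f_1=te_1,\qquad f_i=t(\alpha_ie_1+w_i),\quad w_i\in e_1^\perp
\quad(2\le i\le g)$$
with coordinates $(t,\alpha_i,w_i)$, acted on by the stabilizer $O(2)$
of the line $\cc e_1$.

\emph{Step} (K2). The group $SO(2)$ fixes $t$ and the $\alpha_i$ and
rotates the $w_i$, so the center is $w_2=\dots=w_g=0$. We repeat the
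previous step in the plane $e_1^\perp$. On the blow-up $w_i=uw_i'$, and
a point is unstable exactly when all $w_i'\cdot w_k'$ vanish. After a
substitution of $f_2,\dots,f_g$ we may assume $w_2'\cdot w_2'\ne0$, and
then arrange that $w_2'=e_2$. Write $w_i'=b_ie_2+c_ie_3$ for $i\geq3$,
and put $a=\alpha_2$ and $a_i=\alpha_i-ab_i$. The open set we have
reached is induced from the affine space
\begin{equation}\label{gs}
f_1=te_1,\qquad f_2=af_1+tue_2,\qquad
f_i=a_if_1+b_if_2+tuc_ie_3\quad(3\le i\le g)
\end{equation}
with coordinates $(t,u,a,a_i,b_i,c_i)$, acted on by the group
$\Gamma\cong\{\pm1\}^2$ of diagonal matrices in $SO(3)$.

\emph{Step} (K3). Put $c_2=t$. The matrix
$\mathrm{diag}(\epsilon_1,\epsilon_2,\epsilon_3)\in\Gamma$ multiplies
$(c_2,\dots,c_g)$ by $\epsilon_1$ and $u$ by $\epsilon_3$, and fixes
$a,a_i,b_i$. The quotient by $\Gamma$ is therefore
$$\cc^{2g-2}\times(\cc^{g-1}/\pm1),$$
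with coordinates $a,a_i,b_i,u^2$ on the first factor. The second factor
is a Veronese cone, and we blow up its vertex. For each
$j\in\{2,\dots,g\}$ write
$$(c_2,\dots,c_g)=v(\gamma_2,\dots,\gamma_g),\qquad\gamma_j=1.$$
This gives a chart $K^\circ\cong\cc^{3g-3}$ of $K_Y$ with coordinates
$$a,\quad\lambda=u^2,\quad\mu=v^2,\quad a_i,\ b_i\ \ (3\le i\le g),
\quad\gamma_i\ \ (2\le i\le g,\ i\ne j),$$
in which the exceptional divisor of (K3) is $\mu=0$. These charts and
their $GL(g)$-translates, all denoted $K^\circ$, cover $K_Y$.

\subsection{The equation}
Define functions on $K^\circ$ by
\begin{equation}\label{q}
(q_{11},q_{12},q_{22})=\mu\,(a^2+\lambda,\,-a,\,1).
\end{equation}

\begin{proposition}\label{flat}
The proper transform of $P_Y$ over $K^\circ$ is the hypersurface
\begin{equation}\label{conic}
z_0^2+q_{11}z_1^2+2q_{12}z_1z_2+q_{22}z_2^2=0
\end{equation}
in a family of planes $K^\circ\times\pp^2\subset K^\circ\times\pp^r$.
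In particular, it is flat over $K^\circ$.
\end{proposition}
\begin{proof}
Put $f_0=tuve_3$ and $z_0=f_0\cdot n$. From \eqref{gs} and
$t=v\gamma_2$ we get
\begin{equation}\label{rel}
\begin{aligned}
f_i&=a_if_1+b_if_2+\gamma_if_0\quad(i\ge3),&\qquad
[f_0,f_1]&=\gamma_2(q_{12}f_1+q_{22}f_2),\\
{}[f_1,f_2]&=\gamma_2f_0,&
[f_2,f_0]&=\gamma_2(q_{11}f_1+q_{12}f_2).
\end{aligned}
\end{equation}
These relations express all the coordinates \eqref{coord} as linear
forms in $z_0,z_1,z_2$, with coefficients regular on $K^\circ$.
Conversely, $z_1$ and $z_2$ are among those coordinates, and
$\gamma_j=1$ gives
\begin{equation}\label{z0}
z_0=z_{12}\ \text{ if }j=2,\qquad
z_0=z_j-a_jz_1-b_jz_2\ \text{ if }j\ge3.
\end{equation}
So the linear forms embed $K^\circ\times\pp^2$ in
$K^\circ\times\pp^r$.

Let $Z$ be the hypersurface \eqref{conic}. It is flat over $K^\circ$,
because its equation is nonzero on every fiber. Its generic fiber is a
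smooth conic, so $Z$ is integral. For $n=(n_1,n_2,n_3)$ we have
$$z_1=tn_1,\qquad z_2-az_1=tun_2,\qquad z_0=tuvn_3,$$
and the left side of \eqref{conic} is
$$z_0^2+\mu\bigl((z_2-az_1)^2+\lambda z_1^2\bigr)=(tuv)^2\,n\cdot n.$$
Thus $Z$ and $K^\circ\times_{\oY}P_Y$ have the same points over the
dense open set $\gamma_2\lambda\mu\ne0$. Hence $Z$ is the proper
transform.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{luna}(1), the open set $M_0^s$ and the varieties
$K^\circ_S$ form an \'etale cover of $\bK$. The proper transform of $P$
is flat over $M_0^s$, and it is flat over each $K^\circ_S$ by
Proposition \ref{flat} and Lemma \ref{transfer}. So the proper
transform over $\bK$ is a flat family of closed subschemes of $M_X$,
and it defines $\rho$.
\end{proof}

\section{Blowing down to the space of Hecke cycles}\label{down}

From now on we use the theorem of Narasimhan and Ramanan \cite[\S8]{NR}
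that $\bN$ is smooth and that $\Phi^{-1}$ extends to a morphism
$\bN\to M_0$ which is an isomorphism over $M_0^s$. Fix $x\in X$. Let
$\Lambda\subset\bN$ be the set of cycles whose fiber over $x$ is not
reduced, and let $D\subset\bK$ be the exceptional divisor of (K3).

\begin{theorem}\label{blowup}
The set $\Lambda$ is closed and smooth of codimension $3$, and $\rho$
is the blow-up of $\bN$ along $\Lambda$, with exceptional divisor $D$.
\end{theorem}
\begin{proof}
Let $N^\circ\cong\cc^{3g-3}$ have coordinates $q_{11},q_{12},q_{22}$,
$a_i,b_i$ and $\gamma_i$ $(i\ne j)$, and define
$\beta:K^\circ\to N^\circ$ by \eqref{q}. As
$(a,\lambda)\mapsto(a^2+\lambda,-a)$ is an automorphism of $\cc^2$, the
map $\beta$ is a standard chart of the blow-up of $N^\circ$ along
$\{q=0\}$, with exceptional divisor $\mu=0$.

The Gram matrix of $f_0,f_1,f_2$ is
$$\gamma_2^2\begin{pmatrix}
q_{11}q_{22}-q_{12}^2&0&0\\ 0&q_{22}&-q_{12}\\ 0&-q_{12}&q_{11}
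\end{pmatrix}.$$
By \eqref{rel}, all dot and triple products of the $f_i$ are therefore
regular on $N^\circ$, so $K^\circ\to\oY$ factors through $\beta$. The
planes and conics of Proposition \ref{flat} are also defined over
$N^\circ$. Since $\beta$ is birational, this flat family of conics is
the proper transform of $P_Y$ over $N^\circ$. Lemma \ref{transfer} now
gives a birational morphism
$$\iota:N^\circ_S\longrightarrow\bN_S$$
over $S$, and $\rho_S=\iota\circ\beta_S$ on $K^\circ_S$.

We check that $\iota$ is injective. By Lemma \ref{transfer}, two points
with the same image have the same $s\in S$ and the same conic
$Z_\tau\subset\pp^r$. A conic, even a double line, determines its plane
as its scheme-theoretic linear span. On this plane we recover $z_0$
from \eqref{z0}: if $j\ge3$, it is the unique form
$z_j-a'z_1-b'z_2$ which completes the square in the equation of the
conic. Then \eqref{conic} determines $q$, and the relations
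$z_i=a_iz_1+b_iz_2+\gamma_iz_0$ and $z_{12}=\gamma_2z_0$ determine the
other coordinates of $\tau$. So $\iota$ is injective, and it is an open
immersion by Zariski's main theorem.

Since $\rho$ is surjective, $M_0^s$ and the varieties $N^\circ_S$ form
an \'etale cover of $\bN$. The conic \eqref{conic} is nonreduced
exactly when $q=0$, so the preimage of $\Lambda$ in $N^\circ_S$ is
$\{q=0\}$. Hence $\Lambda$ is closed and smooth of codimension $3$, and
its ideal pulls back to that of $D$. Thus $\rho$ lifts to a proper
birational morphism $\bK\to\mathrm{Bl}_\Lambda\bN$. The lift is \'etale
by the description of $\beta$, so it is an isomorphism.
\end{proof}

The variety $\bK_\sigma$ is defined in \cite[\S5]{KL} as follows. Each
of the $2^{2g}$ components of $D$ is a $\pp^2\times\pp^{g-2}$-bundle
over $Gr(2,g)$. At a general point, the projection records the
two-dimensional subspace of $H^1(\cO_X)$ determined by the rank $2$
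tensor $h\in H^1(\cO_X)\otimes sl(2)$ of step (K1). The morphism
$\bK\to M_2$ collapses the factors $\pp^{g-2}$. Collapsing the factors
$\pp^2$ instead gives a blow-down $f_\sigma:\bK\to\bK_\sigma$ onto a
smooth projective variety.

\begin{corollary}\label{conj}
There is an isomorphism $\bK_\sigma\cong\bN$ which carries $f_\sigma$
to $\rho$.
\end{corollary}
\begin{proof}
On $\{\mu=0\}$ we have $h_i=a_ih_1+b_ih_2$, so the projection to
$Gr(2,g)$ is given by the $a_i,b_i$. On this divisor $\rho$ forgets
exactly $(a,\lambda)$, and $\bK\to M_2$ forgets exactly the $\gamma_i$.
So on each fiber $\pp^2\times\pp^{g-2}$ the morphism $\rho$ is not
finite, and is not constant along the second factor. An ample bundle on
$\bN$ must then pull back to $\cO(0,d)$ with $d>0$, which means that
$\rho$ collapses the first factor. By Theorem \ref{blowup} the
nontrivial fibers of $\rho$ are projective planes, so $\rho$ and
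$f_\sigma$ have the same fibers. The image of $\bK$ in
$\bK_\sigma\times\bN$ thus projects bijectively and birationally onto
both factors, and Zariski's main theorem applies.
\end{proof}

\begin{remark}
It follows that $\Lambda$ consists of $2^{2g}$ copies of a
$\pp^{g-2}$-bundle over $Gr(2,g)$, and that
$$H^k(\bK)\cong H^k(\bN)\oplus H^{k-2}(\Lambda)\oplus
H^{k-4}(\Lambda).$$
This is the relation by which \cite[\S8]{CCK} obtains the Betti numbers
of $\bN$ from Kirwan's algorithm.
\end{remark}

\begin{thebibliography}{CCK}

\bibitem[Be]{Be} A. Beauville, \emph{Fibr\'es de rang 2 sur une courbe,
fibr\'e d\'eterminant et fonctions th\^eta}, Bull. Soc. Math. France
\textbf{116} (1988), 431--448.

\bibitem[CCK]{CCK} I. Choe, J. Choy and Y.-H. Kiem, \emph{Cohomology of
the moduli space of Hecke cycles}, arXiv:math/0404351.

\bibitem[DN]{DN} J.-M. Drezet and M. S. Narasimhan, \emph{Groupe de
Picard des vari\'et\'es de modules de fibr\'es semi-stables sur les
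courbes alg\'ebriques}, Invent. Math. \textbf{97} (1989), 53--94.

\bibitem[Ki]{Ki} Y.-H. Kiem, \emph{Hecke correspondence, stable maps,
and the Kirwan desingularization}, Duke Math. J. \textbf{136} (2007),
585--618.

\bibitem[KL]{KL} Y.-H. Kiem and J. Li, \emph{Desingularizations of the
moduli space of rank 2 bundles over a curve}, Math. Ann. \textbf{330}
(2004), 491--518.

\bibitem[K1]{K1} F. Kirwan, \emph{Partial desingularisations of
quotients of nonsingular varieties and their Betti numbers}, Ann. of
Math. \textbf{122} (1985), 41--85.

\bibitem[K2]{K2} F. Kirwan, \emph{On the homology of compactifications
of moduli spaces of vector bundles over a Riemann surface}, Proc.
London Math. Soc. \textbf{53} (1986), 237--266.

\bibitem[Lu]{Lu} D. Luna, \emph{Slices \'etales}, M\'em. Soc. Math.
France \textbf{33} (1973), 81--105.

\bibitem[MS]{MS} V. B. Mehta and C. S. Seshadri, \emph{Moduli of vector
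bundles on curves with parabolic structures}, Math. Ann. \textbf{248}
(1980), 205--239.

\bibitem[NR]{NR} M. S. Narasimhan and S. Ramanan, \emph{Geometry of
Hecke cycles I}, in: C. P. Ramanujam---a tribute, Springer, 1978,
291--345.

\bibitem[OG]{OG} K. G. O'Grady, \emph{Desingularized moduli spaces of
sheaves on a K3}, J. Reine Angew. Math. \textbf{512} (1999), 49--117.

\bibitem[OPP]{OPP} W. M. Oxbury, C. Pauly and E. Previato,
\emph{Subvarieties of $SU_C(2)$ and $2\theta$-divisors in the
Jacobian}, Trans. Amer. Math. Soc. \textbf{350} (1998), 3587--3614.

\bibitem[Ra]{Ra} M. Raynaud, \emph{Sections des fibr\'es vectoriels sur
une courbe}, Bull. Soc. Math. France \textbf{110} (1982), 103--125.

\bibitem[Re]{Re} Z. Reichstein, \emph{Stability and equivariant maps},
Invent. Math. \textbf{96} (1989), 349--383.

\bibitem[Se]{Se} C. S. Seshadri, \emph{Desingularisation of the moduli
varieties of vector bundles on curves}, in: Proc. Int. Symp. Algebraic
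Geometry (Kyoto, 1977), Kinokuniya, 1978, 155--184.

\bibitem[VdB]{VdB} M. Van den Bergh, \emph{The Brauer--Severi scheme of
the trace ring of generic matrices}, in: Perspectives in ring theory
(Antwerp, 1987), Kluwer, 1988, 333--338.

\bibitem[We]{We} H. Weyl, \emph{The classical groups}, Princeton
University Press, 1939.

\end{thebibliography}

\end{document}
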